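\documentclass[12pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{dummy}{}[section]
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[dummy]{Remark}
\newtheorem{obs}[dummy]{Observation}

\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Mr}{\overline{\mathcal{M}}^{1/r}_{0,B,\vec a}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\ior}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title[The relative orientation of the open Witten bundle]{The relative orientation of the open Witten bundle:\\ a short proof}
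\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buryak, Clader, and Tessler that the open Witten bundle is canonically oriented relative to the moduli space of graded $r$-spin disks, compatibly with relabeling and with restriction to boundary and internal nodes. Evaluating sections and quadratic differentials at the same boundary points splits the sum of the tangent bundle and the Witten bundle into oriented planes. The proof uses no ordering of the markings and no induction, and it treats both kinds of node by one argument.
\end{abstract}

\maketitle

\section{Introduction}

In genus zero, Witten's $r$-spin class is the Euler class of a complex vector bundle on a complex orbifold, so its integrals have no sign ambiguity. For surfaces with boundary, whose intersection theory was initiated by Pandharipande, Solomon, and Tessler \cite{PST}, both the space and the bundle are real. Buryak, Clader, and Tessler \cite{BCT1} constructed the moduli space $\Mr$ of graded $r$-spin disks and its open Witten bundle $\cW$. Their main theorem \cite[Theorem 5.2]{BCT1} provides a canonical orientation of $T\Mr\oplus\cW$ and describes its restriction to nodal strata. It fixes the signs of the open $r$-spin intersection numbers of \cite{BCT2}; see \cite{GKT} for a survey.

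We reprove this theorem in full as Theorem~\ref{thm:or}. We take from \cite{BCT1} the construction of the objects in its statement, recalled in Sections~\ref{sec:disks} and~\ref{subsec:W}, and none of the results on orientations.

\subsection{The orientation as a sum of planes}

The fiber of $\cW$ at a disk is the space of real sections of a line bundle $J$. The cotangent space of the moduli space is the space of real sections of the bundle $Q$ of quadratic differentials with simple poles at the markings. Along the boundary of the disk, the grading orients the real part of $J$, and this orientation flips at each boundary marking. The real part of $Q$ is oriented by the positive differentials, and this orientation flips at exactly the same points.

Evaluate both spaces of sections at a common set of boundary points, and at enough interior points to obtain isomorphisms. Each boundary point contributes an oriented plane to $T\Mr\oplus\cW$, one direction from each summand, and each interior point contributes a complex line. A sum of oriented planes is oriented without ordering its terms. The result does not depend on the points, because multiplication by a positive section of $Q\otimes J^\vee$ intertwines the two evaluations. Near a node, we distribute the points over the two components and put one more next to the node. The plane of that last point is the normal factor in the gluing formulas.

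\subsection{Related works}

The proof in \cite{BCT1} orients the moduli space by induction on forgetful maps. It orients $\cW$ by explicit $r$th roots of differentials when the number of boundary markings is one more than the sum of the twists, and by a second induction in general. Both orientations depend on an ordering of the boundary markings, and their behavior at each kind of node is computed separately.

The closest work to ours is that of Tessler and Zhao \cite[Section 3]{TZ}, who give a more direct construction that also allows other boundary twists. They orient $\cW$ by a basis of sections attached to auxiliary boundary points, and the idea of using such points for $\cW$ is theirs. Their orientation depends on a boundary arc, changes by $(-1)^{\operatorname{rank}\cW}$ across a marking, and is then combined with a separate orientation of the moduli space. Our contribution is to use the same points for the tangent bundle. Neither summand then has to be oriented, so there are no separate sign rules to derive and cancel.

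Orienting spaces of sections over a disk by evaluation is a standard device \cite[Chapter 8]{FOOO}, \cite{CZ}. Georgieva and Zinger \cite{GZ} orient one determinant line relative to another by comparing real bundle pairs, and they use quadratic differentials to study orientations of moduli of real curves. The tangent vectors \eqref{eq:X} below are the classical variations of Loewner and Schiffer.

\subsection{Plan of the paper}

Section~\ref{sec:disks} recalls graded disks and their moduli, and Section~\ref{sec:bundles} describes the two bundles. In Section~\ref{sec:or}, we state and prove the theorem and check that our orientation is the one chosen in \cite{BCT1}.

\section{Graded $r$-spin disks and their moduli}\label{sec:disks}

\subsection{Smooth disks}

Fix $r\geq2$, finite sets $B$ and $I$ of sizes $k$ and $l$ with $k+2l\geq3$, and twists $a_i\in\{0,\ldots,r-1\}$ for $i\in I$. We view a disk $\Sigma$ as one half of $C\cong\mathbb{P}^1$, with conjugation $\phi$. It has markings $x_j\in\d\Sigma$ for $j\in B$ and $z_i\in\ior\Sigma$ for $i\in I$, and we set $D=\sum x_j+\sum(z_i+\bar z_i)$. If a line bundle $L$ on $C$ has a real structure, we write $H^0(L)_+$ for its real sections and $L^\phi$ for its real part over $\d\Sigma$.

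On the coarse curve, a graded $r$-spin structure consists of a line bundle $S$ with a real structure and a real isomorphism
\[S^{\otimes r}\cong\omega_C\Big(-\sum a_i(z_i+\bar z_i)-(r-2)\sum x_j\Big),\]
together with a \emph{grading} of $J:=\omega_C\otimes S^\vee$. We need only one feature of the grading: it is an orientation of $J^\phi$ over $\d\Sigma\setminus\{x_j\}_{j\in B}$ that \emph{alternates} at every $x_j$, meaning that it does not extend across $x_j$. Since $\deg S<0$, we have
\begin{equation}\label{eq:e}
\deg J=e-1\geq-1,\qquad e:=\frac{2\sum a_i+(k-1)(r-2)}{r}.
\end{equation}

\begin{obs}\label{obs:eval}
Let $L$ be a line bundle on $C$ with a real structure. If $P\subset\d\Sigma$ and $U\subset\ior\Sigma$ are finite sets with $|P|+2|U|=\deg L+1$, then evaluation
\[H^0(L)_+\longrightarrow\bigoplus_{p\in P}L_p^\phi\oplus\bigoplus_{u\in U}L_u\]
is an isomorphism, by Lagrange interpolation. Also, an orientation of $L^\phi$ defined away from a finite set alternates at a number of points congruent to $\deg L$ modulo $2$. Indeed, the non-real zeros and poles of a real meromorphic section come in pairs.
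\end{obs}

\subsection{The moduli space and its one-nodal strata}\label{subsec:moduli}

The moduli space $\Mr$ of \cite[Section 3]{BCT1} is an orbifold with corners of dimension $n:=k+2l-3$, carrying a universal curve, spin bundle, and grading. It is nonempty when $k-1\equiv\sum a_i \pmod r$. Its underlying space is then the moduli space $\M_{0,k,l}$ of stable disks, and its charts are obtained from those of $\M_{0,k,l}$ by taking $r$th roots of the smoothing parameters of the nodes. The singular disks lie in the boundary or in strata of real codimension at least two. Hence an orientation of a vector bundle over the locus of smooth disks extends uniquely to $\Mr$.

The theorem concerns two types of dual graph $\Gamma$. In each, a general point of the stratum is a union $\Sigma_1\cup\Sigma_2$, with half-nodes $h_1\in\Sigma_1$ and $h_2\in\Sigma_2$.

\smallskip
\emph{Type (B): a boundary node.} Each $\Sigma_\nu$ is a disk with markings $B_\nu$ and $I_\nu$, where
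\[|B_1|-1\equiv\sum_{i\in I_1}a_i,\qquad |B_2|\equiv\sum_{i\in I_2}a_i\pmod r.\]
Integrality of the degree of the spin bundle on $\Sigma_1$ forces $h_1$ to have twist $0$, so $h_2$ has twist $r-2$. By \eqref{eq:e}, the degree of $J$ on the double of $\Sigma_1$ is congruent to $|B_1|$ modulo $2$. By Observation~\ref{obs:eval}, the grading does not alternate at $h_1$, and in the same way it does alternate at $h_2$. We therefore regard $\Sigma_1$ as a graded disk with $h_1$ \emph{forgotten}, and $\Sigma_2$ as a graded disk with $h_2$ marked.

Forgetting $h_1$ destabilizes $\Sigma_1$ only if $B_1=\emptyset$ and $I_1$ is a single point of twist $r-1$. We call this the \emph{unstable case}, and we exclude it until Remark~\ref{rmk:unstable}.

\smallskip
\emph{Type (I): an internal node.} Here $\Sigma_1$ is a graded disk and $\Sigma_2$ is an $r$-spin sphere, and both half-nodes are marked. The twist of $h_1$ lies in $\{0,\ldots,r-1\}$, and the two twists add up to $r-2$. The node is \emph{Ramond} if they are $r-1$ and $-1$. All other nodes of either type are \emph{Neveu--Schwarz}.

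\smallskip
In both types, $J_\nu$ denotes the bundle $J$ of $\Sigma_\nu$, and $T_\nu$ denotes the tangent space at $\Sigma_\nu$ to its own moduli space.

\section{The Witten bundle and the tangent bundle}\label{sec:bundles}

\subsection{The Witten bundle}\label{subsec:W}

The bundle $\cW$ is the real part of the pushforward of $J$ from the universal curve. Its fiber is $W=H^0(J)_+$, of dimension $e$, and evaluation at a continuously varying non-special point is continuous on $\cW$.

At a point $\Sigma_1\cup\Sigma_2$ of type (B) or (I), let $W_\nu$ be the Witten space of $\Sigma_\nu$. For a sphere, this is the complex vector space $H^0(J_2)$. Restriction of sections to $\Sigma_1$ gives an exact sequence
\begin{equation}\label{eq:Wseq}
0\to W_2\to W\to W_1\to0.
\end{equation}
Indeed, at a Neveu--Schwarz node the isotropy acts nontrivially on the orbifold bundle $J$, so there is no matching condition and $W=W_1\oplus W_2$. At a Ramond node, $J$ restricts to $J_1$ on the disk and to $J_2(h_2)$ on the sphere, and sections must agree at the node. The real sections vanishing on the disk thus form $H^0(J_2)$, and restriction is onto because $\deg J_2\geq-1$. These are the identifications used in \cite{BCT1}.

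\subsection{The tangent bundle}

Let $\Sigma$ be smooth, and identify it with the upper half-plane by a coordinate $w$ for which $\infty$ is unmarked. The tangent space $T$ of the moduli space consists of the conjugation-symmetric velocities $(\dot m)_{m\in D}$ of the markings, modulo the values of real polynomials of degree at most two. Put $Q=\omega_C^{\otimes2}(D)$, of degree $n-1$. Its sections are
\[q=\sum_{m\in D}\frac{c_m}{m-w}\,dw^2,\qquad \sum c_m=\sum c_mm=\sum c_mm^2=0.\]
The pairing $\langle q,\dot m\rangle=\sum c_m\dot m=-\sum\Res_m(q\cdot\dot m\,\d_w)$ is independent of the coordinate, and it identifies $T^\vee$ with $H^0(Q)_+$.

We identify the real dual of a complex line with its complex dual by taking real parts. For unmarked points $p\in\d\Sigma$ and $y\in\ior\Sigma$, evaluation then dualizes to maps $(Q_p^\phi)^\vee\to T$ and $Q_y^\vee\to T$. By the formula for $q$, they send $\d_w^2$ and $2c\,\d_w^2$, for $c\in\C$, to the velocities $\dot m=X(m)$ given respectively by
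\begin{equation}\label{eq:X}
X_p(w)=\frac1{w-p},\qquad X_{y,c}(w)=\frac c{w-y}+\frac{\bar c}{w-\bar y}.
\end{equation}
The same formulas hold if $\infty$ is marked: we hold it fixed, omit it from the sums, use affine polynomials, and drop the last condition on the $c_m$. They also hold over $\C$ for a marked sphere, with $X_{y,c}=c/(w-y)$.

Away from the $x_j$, we orient $Q^\phi$ by $dw^2$.

\begin{lemma}\label{lem:K}
The orientations of $Q^\phi$ and $J^\phi$ induce an orientation of $(Q\otimes J^\vee)^\phi$ over the whole circle $\d\Sigma$. The degree $n-e$ of $Q\otimes J^\vee$ is even and non-negative.
\end{lemma}

\begin{proof}
Near $x_j$, the bundle $Q$ is generated by $dw^2/(w-x_j)$, which changes sign. So both orientations alternate exactly at the $x_j$, and their product extends. The degree is even by Observation~\ref{obs:eval}. Stability gives $k+l\geq2$, so
\[n-e=\frac2r\Big(k-1+\sum_{i\in I}(r-a_i)\Big)-2>-2.\qedhere\]
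\end{proof}

\subsection{The tangent bundle near a node}\label{subsec:log}

Let $\Sigma_0=\Sigma_1\cup\Sigma_2$ be of type (B) or (I). Identify $\Sigma_1$ with the upper half-plane, with $\infty$ non-special and $h_1$ at $w=h$. Identify $\Sigma_2$ with the upper half-plane or the sphere, with $h_2$ at $\infty$. Write $m$ and $\xi$ for the positions of the original markings on $\Sigma_1$ and $\Sigma_2$.

For small $t>0$, let $\Sigma_t$ be the upper half-plane marked at the points $m$ and $h+t\xi$. Then $\Sigma_t\to\Sigma_0$, and we lift this path to a chart of $\Mr$. Non-special points $w\in\Sigma_1$ and $\eta\in\Sigma_2$ are the limits of the points $w$ and $h+t\eta$ of $\Sigma_t$.

The quantities $(m,h,t,\xi)$ are redundant coordinates near $\Sigma_0$, in which $t$ is the smoothing parameter (complex in type (I)). We record a tangent vector at $\Sigma_t$ by a quadruple $(\dot m,\dot h,\dot t/t,\dot\xi)$, so that the marking $h+t\xi$ has velocity
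\begin{equation}\label{eq:vel}
\dot h+t\big((\dot t/t)\,\xi+\dot\xi\big).
\end{equation}
The quadruples that represent zero are spanned by
\[\big(X(m),X(h),X'(h),\tfrac12X''(h)\,t\xi^2\big)\quad\text{and}\quad(0,-t\alpha,-\beta,\alpha+\beta\xi).\]
Here $X$ is a real polynomial of degree at most two, and $\alpha,\beta$ are real in type (B) and complex in type (I). By stability, these relations stay independent at $t=0$. So the tangent spaces at the $\Sigma_t$ extend to a vector bundle $T^{\log}$ over $t\geq0$, the logarithmic tangent bundle.

Define an oriented plane $(E,o_E)$ in $T_0^{\log}$ as follows. In type (B), it has the oriented basis $(-t\d_t,\d_h)$. In type (I), it is the complex line with coordinate $\dot t/t$. Setting $t=0$ in the relations gives an exact sequence
\begin{equation}\label{eq:Tseq}
0\to E\to T^{\log}_0\to T_1\oplus T_2\to0.
\end{equation}

\section{Orientation: construction and gluing}\label{sec:or}

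\subsection{Statement of the theorem}

For $\Gamma$ of type (B) or (I), let $N$ be the normal bundle of the stratum. Its orientation $o_N$ is outward in type (B) and complex in type (I). In type (B), let $f_\Gamma$ be the tangent line to the fiber of the map forgetting $h_1$, with the orientation $o_{h_1}$ of $\d\Sigma_1$. We split exact sequences freely, since the choice of splitting does not affect orientations. Then, along the stratum, $T\Mr\oplus\cW$ is
\[N\oplus f_\Gamma\oplus(T_1\oplus W_1)\oplus(T_2\oplus W_2),\]
with $f_\Gamma$ omitted in type (I). Products of orientations refer to this direct sum.

\begin{thm}[{\cite[Theorem 5.2]{BCT1}}]\label{thm:or}
For all $B$, $I$, and $\vec a$, the bundle $T\Mr\oplus\cW$ has a canonical orientation $o$, with the following properties.
\begin{enumerate}[(i)]
\item The orientations are preserved by bijections of boundary labels and twist-preserving bijections of internal labels.
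\item On a stratum of type \textup{(B)}, we have $o=o_N\otimes o_{h_1}\otimes(o_1\boxtimes o_2)$, where $o_\nu$ is the canonical orientation of $T_\nu\oplus W_\nu$.
\item On a stratum of type \textup{(I)}, we have $o=o_N\otimes(o_1\boxtimes o_2)$, where $o_1$ is the canonical orientation of $T_1\oplus W_1$ and $o_2$ is the complex orientation of $T_2\oplus W_2$.
\end{enumerate}
\end{thm}

\subsection{The canonical orientation}

\begin{definition}\label{def:conf}
A \emph{configuration} on a smooth graded disk $\Sigma$ is a triple of finite sets of unmarked points $P\subset\d\Sigma$ and $U,Y\subset\ior\Sigma$ such that
\[|P|+2|U|=e,\qquad|P|+2|Y|=n.\]
The sets $U$ and $Y$ may meet. Configurations exist by Lemma~\ref{lem:K}. We evaluate $W$ at $P\cup U$ and $T^\vee$ at $P\cup Y$. By Observation~\ref{obs:eval}, this gives an isomorphism
\begin{equation}\label{eq:planes}
T\oplus W\;\cong\;\bigoplus_{p\in P}\Big((Q_p^\phi)^\vee\oplus J_p^\phi\Big)\oplus\bigoplus_{y\in Y}Q_y^\vee\oplus\bigoplus_{u\in U}J_u.
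\end{equation}
Each term on the right is an oriented plane, being either an ordered sum of two oriented lines or a complex line. We denote the resulting orientation of $T\oplus W$ by $o(P,U,Y)$.
\end{definition}

\begin{lemma}\label{lem:indep}
The orientation $o(P,U,Y)$ does not depend on the configuration.
\end{lemma}

\begin{proof}
Fix a set $Y_0$ of $(n-e)/2$ unmarked interior points. For a given $P$, the sets $U$ and $Y$ range over connected spaces, so we may assume that $Y=U\sqcup Y_0$. By Lemma~\ref{lem:K}, the bundle $Q\otimes J^\vee$ has a real section $g$ with divisor $Y_0+\overline{Y}_0$, and we can choose its sign so that $g$ is positive on all of $\d\Sigma$.

Multiplication by $g$ maps $W$ to $H^0(Q)_+=T^\vee$. The dual map $T\to W^\vee$ kills $Q_y^\vee$ for $y\in Y_0$. It sends $(Q_p^\phi)^\vee$ onto $(J_p^\phi)^\vee$ preserving orientations, and it sends $Q_u^\vee$ onto $J_u^\vee$ complex-linearly. We obtain an exact sequence, independent of $P$ and $U$,
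\[0\to\bigoplus_{y\in Y_0}Q_y^\vee\to T\oplus W\to W^\vee\oplus W\to0.\]
The orientation $o(P,U,Y)$ is given by the complex orientation of the kernel, together with the orientations of the summands $(J_p^\phi)^\vee\oplus J_p^\phi$ and $J_u^\vee\oplus J_u$ of the quotient.

For any real vector space $V$, the space $V^\vee\oplus V$ has a standard orientation $(s_1^*,s_1,s_2^*,s_2,\ldots)$, where $(s_i)$ is any basis and $(s_i^*)$ is its dual. This orientation is compatible with direct sums. Each summand above carries its standard orientation. This is clear at $p$. At $u$, let $\lambda\in J_u^\vee$ and $s\in J_u$ satisfy $\lambda(s)=1$. The standard orientation is $(\lambda,s,-\ii\lambda,\ii s)$, which equals the complex orientation $(\lambda,\ii\lambda,s,\ii s)$. So the quotient carries the standard orientation of $W^\vee\oplus W$, whatever $P$ and $U$ are.
\end{proof}

Configurations can be chosen continuously on small open sets of the moduli space. Lemma~\ref{lem:indep} therefore defines an orientation over the locus of smooth disks, and \emph{we define $o$ to be its extension to $\Mr$.}

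\subsection{Properties of the orientation}

We use the family $\Sigma_t$ of Section~\ref{subsec:log}. The following lemma gives the limits of the vectors \eqref{eq:X} in $T^{\log}$. Its proof is in Section~\ref{subsec:proof}.

\begin{lemma}\label{lem:limit}
As $t\to0$, the following hold.
\begin{enumerate}[(1)]
\item If $X$ is one of the fields \eqref{eq:X} at a non-special point of $\Sigma_1$, then the vector it defines at $\Sigma_t$ tends to $(X(m),X(h),X'(h),0)$.
\item If $\eta$ is a non-special boundary point of $\Sigma_2$, then $t^2X_{h+t\eta}$ tends to $(0,0,0,X_\eta(\xi))$. If it is an interior point, then $t^2X_{h+t\eta,c}$ tends to $(0,0,0,X_{\eta,c}(\xi))$.
\item Let $y=h+\ii\eps$. After positive rescalings, the limits of $X_{y,1}$ and $X_{y,\ii}$ given by \textup{(1)} converge, as $\eps\to0^+$, to an oriented basis of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:or}]
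Definition~\ref{def:conf} does not refer to the labels, so (i) holds.

We prove (ii) and (iii) together. By continuity, it is enough to work at a point $\Sigma_0=\Sigma_1\cup\Sigma_2$ with a single node. Replacing $\d_t$ by $t\d_t$, or $t$ by an $r$th root, does not change the orientation of $N$ along our path. So $o_E$ corresponds to $o_N\otimes o_{h_1}$ in type (B) and to $o_N$ in type (I). In both types, then, we must show that the orientation $o$ at $\Sigma_t$ tends to $o_E\otimes(o_1\boxtimes o_2)$ on $T_0^{\log}\oplus W$.

Choose a configuration $(P_\nu,U_\nu,Y_\nu)$ on each $\Sigma_\nu$, avoiding the node and $\infty$. If $\Sigma_2$ is a sphere, take $P_2=\emptyset$, $|U_2|=\dim_\C W_2$, and $|Y_2|=\dim_\C T_2$. In that case \eqref{eq:planes} is a complex-linear isomorphism, so it again induces $o_2$. Let $y=h+\ii\eps\in\Sigma_1$, and carry all these points to $\Sigma_t$ as in Section~\ref{subsec:log}. By \eqref{eq:Wseq} and \eqref{eq:Tseq}, the sets
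\[P=P_1\cup P_2,\qquad U=U_1\cup U_2,\qquad Y=\{y\}\cup Y_1\cup Y_2\]
have the right sizes to be a configuration on $\Sigma_t$. We let $t\to0$ in the two halves of \eqref{eq:planes}.

On the Witten bundle, the limit is evaluation at $P\cup U$ on $\Sigma_0$, and the gradings at $P$ tend to those of $\Sigma_1$ and $\Sigma_2$. Sections in $W_2$ vanish on $\Sigma_1$. So this map is block triangular with respect to \eqref{eq:Wseq}, and its diagonal blocks are the evaluation isomorphisms of $\Sigma_1$ and $\Sigma_2$.

On the tangent bundle, multiply the vectors attached to points of $\Sigma_2$ by $t^2>0$. By parts (1) and (2) of Lemma~\ref{lem:limit}, the vectors attached to $P_\nu\cup Y_\nu$ have limits, and these project under \eqref{eq:Tseq} to the basis of $T_\nu$ attached to the same points. By part (3), the two remaining vectors can be replaced by an oriented basis of $E$ without changing the orientation, once $\eps$ is fixed and small.

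Thus \eqref{eq:planes} tends to an isomorphism. Deforming its off-diagonal blocks to zero turns it into the direct sum of $E$ and the isomorphisms \eqref{eq:planes} for $\Sigma_1$ and $\Sigma_2$. Since planes can be reordered without a sign, the limiting orientation is $o_E\otimes(o_1\boxtimes o_2)$.
\end{proof}

\begin{rmk}\label{rmk:unstable}
In the unstable case of type (B), the disk $\Sigma_1$ has no moduli even with $h_1$ marked, and $\deg J_1=0$. So $W_1$ is a line oriented by the grading, and (ii) holds with $o_{h_1}\otimes o_1$ read as this orientation. To see this, repeat the proof with $E=\R\,t\d_t$, with $P_1=\{p\}$ for $p=h+\eps$, with $U_1=Y_1=\emptyset$, and without $y$. By Lemma~\ref{lem:limit}(1), the limit of $\eps^2X_p$ tends to the outward vector $-t\d_t$ as $\eps\to0$. The plane of $p$ therefore becomes $N\oplus W_1$ with the stated orientation.
\end{rmk}

The construction also recovers the separate orientability statements of \cite{BCT1}.

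\begin{cor}
Both $\cW$ and $\Mr$ are orientable.
\end{cor}

\begin{proof}
Take $|P|\leq1$. If $k>0$, require $P$ to lie on the arc that follows a chosen boundary marking. The pairs $(P,U)$ then form a connected space, so evaluation and the grading orient $\cW$. Now apply Theorem~\ref{thm:or}.
\end{proof}

Finally, we identify $o$ with the orientation of \cite{BCT1}. The first half of the next proof is a variant of the uniqueness argument given there.

\begin{prop}
Any family of orientations satisfying \textup{(i)--(iii)} equals $o$ or $(-1)^{k-1}o$. The family $o$ is the one chosen in \cite{BCT1}.
\end{prop}

\begin{proof}
The components of $\Mr$ are indexed by the cyclic orders of $B$. So by (i), the ratio of such a family to $o$ is a sign $\delta(k,\vec a)$. If $k,l\geq1$, this sign is a function $\delta_k$ of $k$ alone: for $l\geq 2$, apply (iii) with all internal markings on the sphere. Next, apply (ii) with $\Sigma_2$ carrying one boundary marking and one internal marking of twist $1$. This gives $\delta_{k+1}=\delta(k,\vec a)\,\delta_2$ for every $(k,\vec a)$. Hence $\delta_1=1$ and $\delta(k,\vec a)=\delta_2^{k-1}$.

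The sign is fixed in \cite[Remark 5.17]{BCT1} by requiring that $(\d_{x_2},s)$ be an oriented basis on $\M^{1/r}_{0,2,\{1\}}$. Here $\d_{x_2}$ moves $x_2$ forward along the boundary, and $s$ is positive on the arc from $x_1$ to $x_2$. In this case $n=e=1$, so we take $P=\{p\}$ on that arc. A real section $q$ of $Q$ that is positive at $p$ has no zeros, so it is positive just before $x_2$, and $c_{x_2}>0$. Thus $X_p$ and $\d_{x_2}$ both pair positively with $q$, and $o$ is given by $(\d_{x_2},s)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}\label{subsec:proof}

For (1), compare $X(h+t\xi)=X(h)+tX'(h)\xi+O(t^2)$ with \eqref{eq:vel}. The vector is $(X(m),X(h),X'(h),O(t))$.

For (2), the function $t^2c/(w-h-t\eta)$ is $O(t^2)$ at each $m$ and equals $tc/(\xi-\eta)$ at $h+t\xi$. By \eqref{eq:vel}, it contributes $c/(\xi-\eta)$ to $\dot\xi$, with $\dot h=\dot t=0$. The conjugate term in \eqref{eq:X}, when present, is also $O(t^2)$ at each $m$. It contributes $\bar c/(\xi-\bar\eta)$ to $\dot\xi$ in type (B), where $h=\bar h$, and $O(t)$ in type (I), where $h\neq\bar h$.

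For (3), in type (I) we have $X_{y,c}(m)=O(1)$, $X_{y,c}(h)=O(1/\eps)$, and $X'_{y,c}(h)=c/\eps^2+O(1)$. So $\eps^2X_{y,c}\to(0,0,c,0)$, which gives the complex orientation of $E$. In type (B),
\[X_{y,1}=\frac{2(w-h)}{(w-h)^2+\eps^2},\qquad X_{y,\ii}=\frac{-2\eps}{(w-h)^2+\eps^2}.\]
So $\frac{\eps^2}{2}X_{y,1}\to t\d_t$ and $\frac\eps2X_{y,\ii}\to-\d_h$, and the basis $(t\d_t,-\d_h)$ has the same orientation as $(-t\d_t,\d_h)$.\qed

\begin{thebibliography}{9}

\bibitem{BCT1}
A.~Buryak, E.~Clader, and R.~J. Tessler, \emph{Open $r$-spin theory I: Foundations}, arXiv:2003.01082. Numbering refers to the version of March 2020.

\bibitem{BCT2}
A.~Buryak, E.~Clader, and R.~J. Tessler, \emph{Open $r$-spin theory II: The analogue of Witten's conjecture for $r$-spin disks}, arXiv:1809.02536.

\bibitem{CZ}
X.~Chen and A.~Zinger, \emph{Spin/Pin-structures and real enumerative geometry}, arXiv:1905.11316.

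\bibitem{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics 46, 2009.

\bibitem{GZ}
P.~Georgieva and A.~Zinger, \emph{Real Gromov--Witten theory in all genera and real enumerative geometry: Construction}, arXiv:1504.06617.

\bibitem{GKT}
M.~Gross, T.~L. Kelly, and R.~J. Tessler, \emph{Open enumerative geometries for Landau--Ginzburg models}, arXiv:2602.12707.

\bibitem{PST}
R.~Pandharipande, J.~P. Solomon, and R.~J. Tessler, \emph{Intersection theory on moduli of disks, open KdV and Virasoro}, arXiv:1409.2191.

\bibitem{TZ}
R.~J. Tessler and Y.~Zhao, \emph{The point insertion technique and open $r$-spin theories I: moduli and orientation}, arXiv:2310.13185.

\end{thebibliography}

\end{document}
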